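\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\keywords{Sobolev inequalities, moment constraints, optimal constants}

\title{The endpoint Aubin inequality of arbitrary order on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Aubin's improved Sobolev inequality of order $2s$ on $\mathbb{S}^n$ holds with its limiting constant exactly when $s \leq 2$ or $n \leq 2s+4$. We also identify all admissible Lebesgue remainders, under moment conditions of order one, two and three, and for even functions.
\end{abstract}

\maketitle

\section{Introduction}
Let $n \geq 1$, $s \in (0,\frac n2)$ and $q = \frac{2n}{n-2s}$, and let $\sigma$ be the rotation invariant probability measure on the unit sphere $\Sn \subset \mathbb{R}^{n+1}$. The conformally covariant operator $P$ of order $2s$ acts on the space $\mathcal{H}_k$ of spherical harmonics of degree $k$ as multiplication by
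\[
\frac{\Gamma(\frac n2 - s)\,\Gamma(k+\frac n2+s)}{\Gamma(\frac n2+s)\,\Gamma(k+\frac n2-s)}\,.
\]
With $\|u\|_{H^s}^2 = \langle u,Pu\rangle$, the sharp Sobolev inequality of Lieb \cite{Lieb} (see also Beckner \cite{Beckner}) reads $\|u\|_q \leq \|u\|_{H^s}$. Call $u$ \emph{balanced} if
\[
\int_{\Sn} \xi\, |u(\xi)|^q \dd\sigma(\xi) = 0\,.
\]
Aubin \cite{Aubin} discovered, for $s=1$, that balanced functions obey a better estimate: for every $\eta > 0$,
\begin{equation} \label{e:Aubin}
\|u\|_q^2 \leq (2^{-\frac{2s}{n}} + \eta)\|u\|_{H^s}^2 + B_\eta \|u\|_2^2\,.
\end{equation}
Fractional versions may be found in \cite{JLX} and \cite{CWW}. The number $2^{-2s/n}$ cannot be lowered, and the endpoint problem asks whether it is itself admissible; that is, whether
\begin{equation} \label{e:endpoint}
\|u\|_q^2 \leq 2^{-\frac{2s}{n}}\|u\|_{H^s}^2 + B \|u\|_2^2
\end{equation}
holds for all balanced $u$ and some finite $B$.

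Two orders have recently been settled. For $s=1$, Frank, Jin, Wang and Xiong \cite{FJWX} proved \eqref{e:endpoint}, and Wei, Yan and Ye \cite{WYY2} showed that the least constant is $B = 1-2^{-2s/n}$. Li \cite{Li} obtained the same value for $s=\frac12$ and $n \geq 2$. (We quote \cite{FJWX}, \cite{WYY2} and \cite{ZZ} from the account in \cite{Li}.) We are not aware of a published result for any other order. These theorems suggest that \eqref{e:endpoint} should always hold. It does not, and the complete answer is as follows.

\begin{theorem} \label{t:main}
Let $n \geq 1$ and $s \in (0,\frac n2)$. There is a finite constant $B$ such that \eqref{e:endpoint} holds for all balanced $u \in H^s(\Sn)$ if and only if
\[
s \leq 2 \qquad \text{or} \qquad n \leq 2s+4\,.
\]
\end{theorem}

For integer $s$, the operator $P$ is a multiple of the GJMS operator of order $2s$. In the case $s=2$ of the Paneitz operator, the endpoint inequality is therefore true in every dimension $n \geq 5$. For the operator of order six it is true when $7 \leq n \leq 10$, and false when $n \geq 11$, however large $B$ may be.

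Throughout, functions are real-valued, and all Lebesgue norms and pairings are taken with respect to $\sigma$. We write $X \lesssim Y$ if $X \leq CY$ for a constant $C$ independent of the parameters being varied, and $X \asymp Y$ if $X \lesssim Y \lesssim X$.

To prove Theorem \ref{t:main} we pass to the dual function $|u|^{q-2}u$. Since $P^{-1}$ is an integral operator with an explicit positive kernel, the dual function can be cut into pieces by characteristic functions. No commutators arise, and all orders are handled together. Each piece is then analysed with the stability theorem of Bianchi--Egnell type due to Chen, Frank and Weth \cite{CFW}. Stability was already used for $s=1$ in \cite{FJWX}, and the idea of transferring it to the dual side is Carlen's \cite{Carlen}.

The argument determines every exponent $r$ for which $\|u\|_r^2$ can serve as the remainder; see Theorem \ref{t:Lr}. In particular, every $r>0$ is admissible when $n-2s \leq 4$. In Section \ref{section:moments} we obtain the same classification under moment conditions of order two and three, and in Section \ref{section:even} we show that the obstruction disappears for even functions. Our method does not give the least value of $B$.

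\section{Proof of Theorem \ref{t:main}} \label{section:proof}
We first explain informally where the threshold comes from. The constant $2^{-2s/n}$ is that of two infinitely concentrated bubbles of equal mass at antipodal points. If one of them is widened to scale $\varepsilon$, its centre of mass moves inwards by about $\varepsilon^2$, and to restore the balance it must receive additional mass of that size. The energy is a strictly concave function of the masses, so it drops by about $\varepsilon^4$. The remainder in \eqref{e:endpoint} has size $\varepsilon^{\min\{2s,n-2s\}}$, up to a logarithm when $n=4s$, and so compensates only if $\min\{2s,n-2s\} \leq 4$. The main task is to show that no other configuration does worse.

Set
\[
a = \frac n2 - s\,, \qquad b = \min\{a,2\}\,, \qquad p = \frac{q}{q-1}\,,
\]
so that $aq = n$, $\frac 2q = 1-\frac{2s}{n}$ and $\frac2p = 1+\frac{2s}{n}$. By the Funk--Hecke formula (see \cite{Beckner}, or \cite[Theorem 2.1]{BMS}), the operator $G = P^{-1}$ is given by
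\[
GF(\xi) = c_{n,s}\int_{\Sn} \frac{F(\zeta)}{|\xi-\zeta|^{2a}} \dd\sigma(\zeta)
\]
with $c_{n,s}>0$. Lieb's theorem \cite{Lieb}, in its Hardy--Littlewood--Sobolev form, states that
\begin{equation} \label{e:HLS}
\|GF\|_{H^s}^2 = \langle F,GF\rangle \leq \|F\|_p^2\,.
\end{equation}
The extremisers of the Sobolev inequality are the multiples of the bubbles
\[
U_{e,\varepsilon}(\xi) = \bigg( \frac{2\varepsilon}{(1-e\cdot\xi) + \varepsilon^2(1+e\cdot\xi)} \bigg)^{a}, \qquad e \in \Sn,\ 0<\varepsilon\leq 1\,,
\]
which satisfy $PU = U^{q-1}$ and $\|U\|_q = \|U\|_{H^s} = 1$. By \cite[Theorem 1.1]{CFW} and stereographic projection, there is $\kappa = \kappa(n,s)>0$ such that
\begin{equation} \label{e:CFW}
\|v\|_{H^s}^2 - \|v\|_q^2 \geq \kappa \inf_{c,e,\varepsilon} \|v - cU_{e,\varepsilon}\|_{H^s}^2
\end{equation}
for all $v \in H^s(\Sn)$. Finally, we have
\begin{equation} \label{e:size}
U_{e,\varepsilon}(\xi) \asymp \varepsilon^a(\varepsilon + |\xi-e|)^{-2a}\,.
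\end{equation}
Integrating in polar coordinates, and using $1-e\cdot\xi = \frac12|\xi-e|^2$ and $b<n$, we obtain
\begin{equation} \label{e:integrals}
\int U_{e,\varepsilon}^{q-1}\dd\sigma \lesssim \varepsilon^a\,, \qquad
\varepsilon^2 \lesssim \int (1-e\cdot\xi)U_{e,\varepsilon}^q \dd\sigma \lesssim \varepsilon^b\,,
\end{equation}
and also
\begin{equation} \label{e:Lrnorm}
\|U_{e,\varepsilon}\|_r \asymp \varepsilon^{\frac nr - a} \qquad \text{if } r > \tfrac{n}{2a}\,.
\end{equation}

The positive half of Theorem \ref{t:main} is a case of the following estimate, whose hypothesis is general enough for Section \ref{section:moments}.

\begin{theorem} \label{t:key}
Let $N \geq 2$ be an integer, and let $f$ be a polynomial with $f \geq 0$ on $[-1,1]$ and $f(1)=1$. Suppose that $r>0$ and
\begin{equation} \label{e:range}
n-2s \leq 4 \qquad \text{or} \qquad r \geq \frac{2n}{n-2s+4}\,.
\end{equation}
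Then there is a finite $B$ such that
\begin{equation} \label{e:general}
\|u\|_q^2 \leq N^{-\frac{2s}{n}}\|u\|_{H^s}^2 + B\|u\|_r^2
\end{equation}
whenever $u \in H^s(\Sn)$ satisfies
\begin{equation} \label{e:hyp}
\int_{\Sn} f(e\cdot\xi)|u(\xi)|^q \dd\sigma(\xi) \leq \frac1N\|u\|_q^q \qquad \text{for all } e \in \Sn\,.
\end{equation}
\end{theorem}

The cutting is carried out in the next lemma. Given a finite Borel partition $(A_i)$ of $\Sn$, write $\Sigma = \bigcup_i \partial A_i$, and let $\Sigma_\rho$ be the closed geodesic $\rho$-neighbourhood of $\Sigma$.

\begin{lemma} \label{l:cut}
Let $F \in L^p(\Sn)$ and $\mathrm{d}\mu = |F|^p \dd\sigma$. Put
\[
F_i = F\mathbf{1}_{A_i}\,, \qquad m_i = \mu(A_i)\,, \qquad D_i = m_i^{2/p} - \langle F_i,GF_i\rangle\,.
\]
Then $D_i \geq 0$, and for each $\rho>0$ there is $C_\rho$, depending only on $n$, $s$ and $\rho$, such that
\begin{equation} \label{e:cut}
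\langle F,GF\rangle + \sum_i D_i \leq \sum_i m_i^{2/p} + C_\rho\|F\|_1^2 + \mu(\Sigma_\rho)^{2/p}\,.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is \eqref{e:HLS}. The difference $\langle F,GF\rangle - \sum_i\langle F_i,GF_i\rangle$ is a double integral over pairs of points lying in different cells. The kernel is bounded on pairs at geodesic distance at least $\rho$, so these contribute at most $C_\rho\|F\|_1^2$. For any other pair, the shortest arc joining the two points meets $\Sigma$, and hence both points lie in $\Sigma_\rho$. Applying \eqref{e:HLS} to $|F|\mathbf{1}_{\Sigma_\rho}$ bounds their contribution by $\mu(\Sigma_\rho)^{2/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}]
We may assume that $r<q$, since otherwise $B=1$ will do. Write $\theta = N^{-2s/n}$. If the theorem is false, there are functions $u = u_j$ satisfying \eqref{e:hyp} such that $\|u\|_q=1$ and
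\begin{equation} \label{e:contra}
\delta := 1 - \theta\|u\|_{H^s}^2 > j\|u\|_r^2\,.
\end{equation}
We suppress the index $j$ and pass to subsequences freely. All limits are taken as $j\to\infty$, and implicit constants do not depend on $j$.

Let
\[
F = |u|^{q-2}u\,, \qquad \mathrm{d}\mu = |u|^q\dd\sigma = |F|^p\dd\sigma\,, \qquad \Lambda = \langle F,GF\rangle\,.
\]
By \eqref{e:contra}, $u \to 0$ in measure. As $u$ is bounded in $L^q$, it follows that $\|F\|_1 = \int|u|^{q-1}\dd\sigma \to 0$. Since $\langle u,GF\rangle_{H^s} = \langle u,F\rangle = 1$, we have
\begin{equation} \label{e:D0}
D_0 := \|u - \Lambda^{-1}GF\|_{H^s}^2 = \|u\|_{H^s}^2 - \Lambda^{-1}\,.
\end{equation}
Together with \eqref{e:contra} and \eqref{e:HLS}, this gives $\theta<\Lambda\leq 1$.

\emph{Step 1: the limit measure.} We may assume that $\mu$ converges weakly to a probability measure $\mu_*$. By \eqref{e:hyp} and the assumptions on $f$, every atom of $\mu_*$ has mass at most $\frac1N$.

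There are finite partitions of arbitrarily small mesh with $\mu_*(\Sigma)=0$: cover the sphere by small caps whose boundaries are $\mu_*$-null, and take successive differences. For such a partition, let first $j\to\infty$ and then $\rho\to0$ in \eqref{e:cut}. This yields
\[
\theta \leq \sum_i \mu_*(A_i)^{2/p} = \int_{\Sn}\mu_*(A(\xi))^{\frac{2s}{n}}\dd\mu_*(\xi)\,,
\]
where $A(\xi)$ is the cell containing $\xi$. Letting the mesh tend to zero and using dominated convergence, we get
\[
N^{-\frac{2s}{n}} \leq \int_{\Sn}\mu_*(\{\xi\})^{\frac{2s}{n}}\dd\mu_*(\xi)\,.
\]
Hence $\mu_*(\{\xi\}) = \frac1N$ for $\mu_*$-almost every $\xi$. In other words, $\mu_*$ is the uniform measure on $N$ distinct points $z_1,\dots,z_N$.

\emph{Step 2: decomposition into bubbles.} From now on, $A_1,\dots,A_N$ is the partition of $\Sn$ according to the nearest of the points $z_i$, with ties broken arbitrarily. Fix $\rho_0>0$ so that $A_i$ contains the cap of radius $3\rho_0$ about $z_i$, for each $i$. In the notation of Lemma \ref{l:cut}, we have $m_i \to \frac1N$ and $\mu(\Sigma_{\rho_0})\to0$, so the right-hand side of \eqref{e:cut}, with $\rho=\rho_0$, tends to $\theta$. Since $\Lambda>\theta$, it follows that $\Lambda\to\theta$ and $D_i\to0$ for $1\leq i\leq N$. Also $D_0<\theta^{-1}-\Lambda^{-1}$ by \eqref{e:contra} and \eqref{e:D0}. Therefore
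\[
D := D_0+D_1+\dots+D_N \to 0\,.
\]

Let $v_i = GF_i$. By H\"older's inequality,
\[
2\|v_i\|_{H^s}^2 = 2\langle F_i,v_i\rangle \leq \|F_i\|_p^2+\|v_i\|_q^2\,,
\]
which rearranges to $\|v_i\|_{H^s}^2-\|v_i\|_q^2\leq D_i$. By \eqref{e:CFW}, and by Lieb's classification of extremisers if $D_i=0$, there are numbers $c_i$ and bubbles $U_i = U_{e_i,\varepsilon_i}$ with
\[
\|v_i-c_iU_i\|_{H^s}^2\lesssim D_i\,.
\]
As $\|v_i\|_{H^s}^2 = m_i^{2/p}-D_i$, we have $|c_i|\to N^{-1/p}$.

We claim that $\varepsilon_i\to0$ and $e_i\to z_i$. If not, \eqref{e:size} shows that, along a subsequence, $U_i$ is uniformly bounded on a fixed neighbourhood $V$ of $z_i$. Then
\[
|\langle F_i,U_i\rangle| \lesssim \|F\|_1+\mu(A_i\setminus V)^{1/p}\to0\,.
\]
This is impossible, because $\langle F_i,U_i\rangle = \langle v_i,U_i\rangle_{H^s} = c_i+o(1)$.

Since $GF=\sum_i v_i$, we have arrived at
\begin{equation} \label{e:decomp}
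u = \Lambda^{-1}\sum_{i=1}^N c_iU_i+w\,, \qquad \|w\|_q\leq\|w\|_{H^s}\lesssim D^{1/2}\,.
\end{equation}
Put $\varepsilon=\max_i\varepsilon_i$. For large $j$, \eqref{e:size} gives $U_k\lesssim\varepsilon^a$ on $A_i$ when $k\neq i$, and on $\Sigma_{\rho_0}$ for every $k$. Thus
\begin{equation} \label{e:pointwise}
|u|\lesssim U_i+\varepsilon^a+|w| \quad\text{and}\quad U_i\lesssim|u|+\varepsilon^a+|w| \qquad\text{on } A_i\,,
\end{equation}
while $|u|\lesssim\varepsilon^a+|w|$ on $\Sigma_{\rho_0}$.

\emph{Step 3: the energy estimate.} We now bound each term on the right of \eqref{e:cut}. By \eqref{e:integrals} and \eqref{e:decomp},
\[
\|F\|_1\lesssim\varepsilon^a+D^{\frac{q-1}{2}}\,.
\]
Since $q/p=q-1>1$, we also have
\[
\mu(\Sigma_{\rho_0})^{1/p}\lesssim(\varepsilon^a+D^{1/2})^{q-1}\lesssim\varepsilon^a+D^{\frac{q-1}{2}}\,.
\]
For the masses, note that $f(t)\geq1-C(1-t)$ on $[-1,1]$. Taking $e=e_i$ in \eqref{e:hyp}, and using $f\geq0$, \eqref{e:pointwise} and \eqref{e:integrals}, we find that
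\[
m_i-\frac1N\leq C\int_{A_i}(1-e_i\cdot\xi)\dd\mu(\xi)\lesssim\varepsilon^b+D^{q/2}\,.
\]
The masses sum to one, so the same bound holds for $|m_i-\frac1N|$. For the same reason, the linear terms cancel in the Taylor expansion of $\sum_i m_i^{2/p}$ about $m_i=\frac1N$. Hence
\begin{equation} \label{e:masses}
\sum_{i=1}^N m_i^{2/p}-\theta\lesssim\varepsilon^{2b}+D^q\,.
\end{equation}
Inserting these estimates in \eqref{e:cut} gives
\[
\Lambda-\theta+\sum_{i=1}^N D_i\lesssim\varepsilon^{2b}+D^{q-1}\,.
\]
On the other hand, \eqref{e:D0} gives $\Lambda-\theta=\Lambda(\delta+\theta D_0)\geq\theta^2(\delta+D_0)$. Thus $\delta+D\lesssim\varepsilon^{2b}+D^{q-1}$. Because $q>2$ and $D\to0$, the last term can be absorbed, and \eqref{e:contra} yields
\begin{equation} \label{e:energy}
j\|u\|_r^2+D\lesssim\varepsilon^{2b}\,.
\end{equation}

\emph{Step 4: the contradiction.} Choose $i$ with $\varepsilon_i=\varepsilon$, and let $\varepsilon\leq\rho\leq\rho_0$. For large $j$, the cap of radius $\rho$ about $e_i$ lies in $A_i$, and $U_i\gtrsim\varepsilon^a\rho^{-2a}$ on it. Take $L^r$ means over this cap in the second inequality of \eqref{e:pointwise}, and bound the $L^r$ mean of $w$ by its $L^q$ mean. Using $n/q=a$, \eqref{e:decomp} and \eqref{e:energy}, we obtain
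\begin{equation} \label{e:final}
\varepsilon^a\rho^{-2a}\lesssim j^{-1/2}\rho^{-n/r}\varepsilon^b+\varepsilon^a+\rho^{-a}\varepsilon^b\,,
\end{equation}
with a constant independent of both $j$ and $\rho$.

Suppose that $a\leq2$, so that $b=a$. Dividing \eqref{e:final} by $\varepsilon^a$ and letting $j\to\infty$ with $\rho$ fixed gives $\rho^{-2a}\lesssim1+\rho^{-a}$ for all $\rho\in(0,\rho_0]$. This is false for small $\rho$.

Suppose that $a>2$, so that $b=2$ and, by \eqref{e:range}, $\frac nr\leq a+2$. Taking $\rho=\varepsilon$ in \eqref{e:final} gives
\[
1\lesssim j^{-1/2}\varepsilon^{a+2-\frac nr}+\varepsilon^{2a}+\varepsilon^2\,,
\]
and the right-hand side tends to zero. In both cases we have a contradiction.
\end{proof}

For the negative half of Theorem \ref{t:main} we need test functions that satisfy the constraint exactly. Let $\mathcal{P}_\ell=\mathcal{H}_1\oplus\dots\oplus\mathcal{H}_\ell$. We call a measure \emph{$\ell$-balanced} if it annihilates $\mathcal{P}_\ell$, and a function $u$ $\ell$-balanced if $|u|^q\dd\sigma$ is. The case $\ell=1$ is the notion from the introduction.

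\begin{lemma} \label{l:test}
Let $0<r<q$, and suppose that $\|u\|_q^2\leq A\|u\|_{H^s}^2+B\|u\|_r^2$ for all $\ell$-balanced $u\in H^s(\Sn)$. Let $v$ be smooth and positive, let $z_1,\dots,z_L$ be distinct points, and let $m_1,\dots,m_L>0$. If $v^q\dd\sigma+\sum_i m_i\delta_{z_i}$ is an $\ell$-balanced probability measure, then
\[
1\leq A\bigg(\|v\|_{H^s}^2+\sum_{i=1}^L m_i^{2/q}\bigg)+B\|v\|_r^2\,.
\]
\end{lemma}

\begin{proof}
Let $V_j=\sum_i m_i^{1/q}U_{z_i,1/j}$. By \eqref{e:size} and $PU=U^{q-1}$, we have $\|V_j\|_t\to0$ for $t<q$, as well as
\[
V_j^q\dd\sigma\rightharpoonup\sum_i m_i\delta_{z_i} \qquad\text{and}\qquad \|V_j\|_{H^s}^2\to\sum_i m_i^{2/q}\,.
\]
Let $\Pi$ be the orthogonal projection onto $\mathcal{P}_\ell$, and define $\Phi_j:\mathcal{P}_\ell\to\mathcal{P}_\ell$ by $\Phi_j(h)=\Pi(|v+h+V_j|^q)$. For $h$ in a bounded set,
\begin{equation} \label{e:BL}
\big||v+h+V_j|^q-|v+h|^q-V_j^q\big|\lesssim V_j+V_j^{q-1}\,,
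\end{equation}
and the right-hand side tends to zero in $L^1$. Since the given measure is $\ell$-balanced, $\Phi_j$ converges locally uniformly to $\Phi(h)=\Pi(|v+h|^q-v^q)$.

If $h\neq0$ is so small that $v+h>0$, then
\[
\langle\Phi(h),h\rangle=\int((v+h)^q-v^q)h\dd\sigma>0\,.
\]
By Brouwer's theorem, any sufficiently small ball about the origin contains a zero of $\Phi_j$ once $j$ is large. We may therefore choose $h_j\to0$ in $\mathcal{P}_\ell$ so that $u_j=v+h_j+V_j$ is $\ell$-balanced for large $j$.

Now $\|u_j\|_q\to1$ by \eqref{e:BL}, and $\|u_j\|_r\to\|v\|_r$. As $\langle P(v+h_j),V_j\rangle\to0$, we also have $\|u_j\|_{H^s}^2\to\|v\|_{H^s}^2+\sum_i m_i^{2/q}$. The lemma follows on passing to the limit.
\end{proof}

We can now prove a stronger form of Theorem \ref{t:main}.

\begin{theorem} \label{t:Lr}
Let $n\geq1$, $s\in(0,\frac n2)$ and $0<r<q$. The inequality
\[
\|u\|_q^2\leq2^{-\frac{2s}{n}}\|u\|_{H^s}^2+B\|u\|_r^2
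\]
holds for some finite $B$ and all balanced $u\in H^s(\Sn)$ if and only if \eqref{e:range} holds.
\end{theorem}

\begin{proof}
Balanced functions satisfy \eqref{e:hyp} with $N=2$ and $f(t)=\frac{1+t}{2}$, so sufficiency follows from Theorem \ref{t:key}.

We prove necessity in a form that can be used again. Suppose that \eqref{e:general} holds for all $\ell$-balanced functions. Suppose also that, for all small $\varepsilon$, there is an $\ell$-balanced probability measure
\begin{equation} \label{e:config}
m_0U_{e,\varepsilon}^q\dd\sigma+\sum_{i=1}^{N-1}m_i\delta_{z_i} \qquad\text{with}\qquad m_0-\frac1N\gtrsim\varepsilon^2\,,
\end{equation}
where the masses are positive and the $z_i$ are distinct. The second derivative of $t^{2/q}$ is bounded above by a negative constant on $(0,1]$, so
\[
\sum_{i=0}^{N-1}m_i^{2/q}\leq N^{\frac{2s}{n}}-c\Big(m_0-\frac1N\Big)^2
\]
for some $c>0$. Lemma \ref{l:test}, with $v=m_0^{1/q}U_{e,\varepsilon}$, then gives $\varepsilon^2\lesssim\|U_{e,\varepsilon}\|_r$. If \eqref{e:range} fails, then $a>2$, and we can choose $t$ with $\max\{r,\frac{n}{2a}\}<t<\frac{n}{a+2}$. By \eqref{e:Lrnorm},
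\[
\|U_{e,\varepsilon}\|_r\leq\|U_{e,\varepsilon}\|_t\lesssim\varepsilon^{\frac nt-a}=o(\varepsilon^2)\,,
\]
which is a contradiction.

It remains to produce \eqref{e:config} when $\ell=1$ and $N=2$. By symmetry, $\int\xi\,U_{e,\varepsilon}^q\dd\sigma=\beta e$ for some $\beta$. By \eqref{e:integrals}, $\beta\to1$ as $\varepsilon\to0$ and $1-\beta\gtrsim\varepsilon^2$. We may thus take
\[
z_1=-e\,,\qquad m_0=\frac{1}{1+\beta}\,,\qquad m_1=\frac{\beta}{1+\beta}\,. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $r=2$ in Theorem \ref{t:Lr}, and observe that $2\geq\frac{2n}{n-2s+4}$ if and only if $s\leq2$.
\end{proof}

\section{Endpoint inequalities with higher moment conditions} \label{section:moments}
Hang and Wang \cite{HW} showed that the constant in \eqref{e:Aubin} improves further when more moments of $|u|^q$ vanish. Up to order three the limiting constants are explicit \cite{HW,Putterman}, and they correspond to the regular simplex and the cross-polytope. Put
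\[
N_2=n+2\,,\qquad N_3=2n+2\,.
\]
The threshold of Theorem \ref{t:Lr} turns out to be unchanged.

\begin{theorem} \label{t:moments}
Let $n\geq1$, $s\in(0,\frac n2)$, $0<r<q$ and $\ell\in\{2,3\}$. The inequality
\begin{equation} \label{e:moments}
\|u\|_q^2\leq N_\ell^{-\frac{2s}{n}}\|u\|_{H^s}^2+B\|u\|_r^2
\end{equation}
holds for some finite $B$ and all $\ell$-balanced $u\in H^s(\Sn)$ if and only if \eqref{e:range} holds. Neither here nor in Theorem \ref{t:Lr} can the leading constant be lowered.
\end{theorem}

\begin{remarks}
(1) For $s=1$ and $r=2$, inequality \eqref{e:moments} is due to Zhou and Zou \cite{ZZ}. Trace inequalities under moment conditions are studied in \cite{CWW} and \cite{Trace}.

(2) On the circle, Theorem \ref{t:key} covers moment conditions of every order. For any $\ell\geq1$, take $N=\ell+1$ and let $f$ be the normalised Fej\'er kernel
\[
f(\cos\alpha)=\bigg(\frac{\sin(N\alpha/2)}{N\sin(\alpha/2)}\bigg)^2\,,
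\]
which has degree $\ell$ and mean $\frac1N$. Then \eqref{e:general} holds for all $\ell$-balanced functions, all $s\in(0,\frac12)$ and all $r>0$. For $r<q$ the constant $(\ell+1)^{-2s}$ is optimal, by the last paragraph of the proof below applied to the regular $N$-gon.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{t:moments}]
Write $N=N_\ell$ and $x=e\cdot\xi$. We use the polynomials of Delsarte, Goethals and Seidel \cite{DGS},
\[
f(t)=\Big(\frac{1+(n+1)t}{n+2}\Big)^2\quad(\ell=2)\,,\qquad f(t)=\frac{t^2(1+t)}{2}\quad(\ell=3)\,.
\]
In each case $f$ has degree $\ell$, is nonnegative on $[-1,1]$, and satisfies $f(1)=1$ and $\int f(x)\dd\sigma=\frac1N$. Hence $\ell$-balanced functions satisfy \eqref{e:hyp}, and sufficiency follows from Theorem \ref{t:key}.

For necessity we may assume that $a>2$, so that $n\geq5$, and it is enough to construct measures as in \eqref{e:config}. Let $Y$ be the vertex set of a regular simplex (if $\ell=2$) or of a cross-polytope (if $\ell=3$) inscribed in the unit sphere of $e^\perp$. Let $\omega_t$ be the uniform probability measure on the points $te+\sqrt{1-t^2}\,y$, $y\in Y$. Consider
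\[
\nu=m_0U_{e,\varepsilon}^q\dd\sigma+\alpha\,\omega_t+\gamma\,\delta_{-e}\,,
\]
where the last term is omitted if $\ell=2$. This measure has $N-1$ atoms. Since $Y$ is a spherical $\ell$-design, $\nu$ integrates polynomials of degree at most $\ell$ in the same way as its average over the rotations fixing $e$. So $\nu$ is an $\ell$-balanced probability measure precisely when
\begin{equation} \label{e:quadrature}
m_0\int g(x)U_{e,\varepsilon}^q\dd\sigma+\alpha g(t)+\gamma g(-1)=\int g(x)\dd\sigma
\end{equation}
for all polynomials $g$ of one variable and degree at most $\ell$.

Suppose first that the integral on the left is replaced by $g(1)$. The regular simplex, respectively the cross-polytope, in $\Sn$ then provides a solution with positive masses, in which $m_0=\frac1N$ and $t=t_0$ is the double zero of $f$. The functionals $g(1)$, $g(t_0)$, $g'(t_0)$ and (if $\ell=3$) $g(-1)$ form a basis of the dual of the space of such polynomials. The system is therefore nondegenerate in the unknowns $m_0$, $\alpha$, $t$ and (if $\ell=3$) $\gamma$.

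Now put $\tau=\int(1-x)U_{e,\varepsilon}^q\dd\sigma$, so that $\varepsilon^2\lesssim\tau\lesssim\varepsilon^b$ by \eqref{e:integrals}. For each $g$ we have $\int g(x)U_{e,\varepsilon}^q\dd\sigma=g(1)+O(\tau)$. For small $\varepsilon$, the implicit function theorem gives a solution of \eqref{e:quadrature} within $O(\tau)$ of the one just described.

Take $g=f$ in \eqref{e:quadrature}. We have $f(t)=O(\tau^2)$, and $f(-1)=0$ if $\ell=3$. Moreover, $f(x)\leq1-c(1-x)$ on $[-1,1]$ for some $c>0$. Hence
\[
\frac1N\leq m_0(1-c\tau)+O(\tau^2)\,,
\]
and so $m_0-\frac1N\gtrsim\tau\gtrsim\varepsilon^2$. This is \eqref{e:config}.

Finally, let $z_1,\dots,z_N$ be an antipodal pair, a regular simplex or a cross-polytope, according as $\ell=1$, $2$ or $3$. Apply Lemma \ref{l:test} with the constant function $v=\lambda^{1/q}$ and with $m_i=(1-\lambda)/N$, and let $\lambda\to0$. This shows that any admissible leading constant $A$ satisfies $A\geq N^{-2s/n}$.
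\end{proof}

\section{The endpoint inequality for even functions} \label{section:even}
The counterexamples above rely on unequal masses. For functions with $u(-\xi)=u(\xi)$, which are automatically balanced, this mechanism is unavailable and no restriction remains.

\begin{theorem} \label{t:even}
Let $n\geq1$, $s\in(0,\frac n2)$ and $r>0$. There is a finite $B$ such that
\[
\|u\|_q^2\leq2^{-\frac{2s}{n}}\|u\|_{H^s}^2+B\|u\|_r^2
\]
for all even $u\in H^s(\Sn)$.
\end{theorem}

\begin{proof}
Follow the proof of Theorem \ref{t:key} for a sequence of even functions, with $N=2$ and $f(t)=\frac{1+t}{2}$. Condition \eqref{e:range} is not used in Steps 1--3. The measure $\mu_*$ is even, so $z_2=-z_1$ and the cells are opposite hemispheres. Hence $m_1=m_2=\frac12$ for every $j$, and the left-hand side of \eqref{e:masses} vanishes. The exponent $b$ entered only through \eqref{e:masses}, so \eqref{e:energy} and \eqref{e:final} hold with $a$ in place of $b$. The first case of Step 4 now gives a contradiction for every $a>0$.
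\end{proof}

For $s=1$ and $r=2$, Wei, Yan and Ye \cite{WYY1} proved this with the least constant $B=1-2^{-2/n}$, confirming a conjecture of Dolbeault. In that case the inequality for even functions extends, with the same constants, to all balanced functions \cite{WYY2}. Theorems \ref{t:main} and \ref{t:even} show that this is not a general phenomenon. When $s>2$ and $n>2s+4$, inequality \eqref{e:endpoint} holds for even functions, yet fails for balanced functions with every choice of $B$.

Our constants come from a compactness argument and are not explicit. Testing \eqref{e:endpoint} on $u=1$ gives $B\geq1-2^{-2s/n}$, and the second variation analysis in \cite{Li}, which follows \cite{WYY2}, shows that this value is admissible for $s=\frac12$ and $n\geq2$. We do not know whether it is admissible throughout the range of Theorem \ref{t:main}.

\end{document}
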